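\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\den}{den}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1.}}

\begin{document}
\title{Oscillatory sums and ergodic averages along polynomials of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the constants in the Arkhipov--Oskolkov theorem and in Bourgain's polynomial maximal ergodic inequality grow at most polynomially with the degree $d$. The sums $\sum_{0<|n|\le N}e^{2\pi iP(n)}/n$ are $O(d^2\log^2d)$, and the maximal function has $L^p$ norm at most $d^{2/p+o(1)}$ for every $p\in(1,\infty)$. Once polynomially many initial dyadic scales are removed, we find the exact orders: $\log d$ for the sums, and $(\log d)^{1/p}$ for the maximal function when $p\ge2$.

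The main ingredient is an inverse theorem for Weyl sums with arbitrary real coefficients, valid as soon as $\log N$ exceeds a multiple of $d^2\log^2d$. It follows Vinogradov's method, with the mean value theorem replaced by a direct count of the polynomials whose Weyl sums are large.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and statement of the main results}
In 1970, Stein and Wainger~\cite{SW} showed that for a real polynomial $P$ the integral
\begin{equation}\label{eq:SW}
\mathrm{p.v.}\int_\R e(P(t))\,\frac{dt}{t},\qquad e(x)\coloneqq e^{2\pi ix},
\end{equation}
is bounded in terms of the degree of $P$ alone. Arkhipov and Oskolkov~\cite{AO} obtained the discrete counterpart in 1987, using the circle method and Vinogradov's estimates for Weyl sums. At about the same time, Bourgain~\cite{B1,B3} used the circle method to prove the maximal inequality for ergodic averages with polynomial iterates. This paper studies how the constants in these two discrete theorems depend on the degree.

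\begin{definition}[Best constants]
Let $d\in\Z_+$, $M\ge1$ and $p\in(1,\infty)$.
\begin{enumerate}[label*={\arabic*.},itemsep=3pt]
\item We write $\mathbf H(d;M)$ for the supremum of
\[
\Big|\sum_{N'\le|n|\le N}\frac{e(P(n))}{n}\Big|
\]
over all integers $N\ge N'\ge M$ and all real polynomials $P$ of degree at most $d$.
\item We write $\mathbf M_p(d;M)$ for the least constant $C$ such that
\[
\Big\|\sup_{N\ge M}\Big|\frac1N\sum_{n=1}^Nf\circ T_1^{P_1(n)}\cdots T_k^{P_k(n)}\Big|\Big\|_{L^p(X)}\le C\|f\|_{L^p(X)}
\]
for all $k$, all commuting invertible measure-preserving maps $T_1,\dots,T_k$ of a $\sigma$-finite space $X$, all $P_1,\dots,P_k\in\Z[n]$ of degree at most $d$, and all $f\in L^p(X)$.
\end{enumerate}
We abbreviate $\mathbf H(d)\coloneqq\mathbf H(d;1)$ and $\mathbf M_p(d)\coloneqq\mathbf M_p(d;1)$.
\end{definition}

The earlier work closest to ours is as follows.
\begin{enumerate}[label*={\arabic*.},itemsep=3pt]
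\item Carbery, Wainger and Wright conjectured that the supremum of \eqref{eq:SW} over polynomials of degree $d$ has order $\log d$. Parissis~\cite{P1} proved this. He also showed in~\cite{P2} that the maximal function along the moment curve in $\R^d$ has $L^2$ norm $O(\log d)$.

\item The discrete theory has been greatly extended, notably through the multiplier theorem of Ionescu and Wainger~\cite{IW}. We refer to \cite{MT,MSZ} for polynomial mappings, to \cite{KMSZ,LMS} for recent proofs of Bourgain's results, and to \cite{Kr,KS} for maximally modulated and multi-parameter versions of the Arkhipov--Oskolkov theorem. These works treat the degree as a fixed parameter.

\item Vinogradov's mean value theorem is available with explicit constants, see \cite{V,ACK,IK,St}. In the ranges relevant to Weyl sums these constants are of size $\exp(d^{3+o(1)})$. For a general polynomial they give cancellation only when $\log N$ is at least about $d^3$.
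\end{enumerate}

We know of no discrete counterpart of Parissis's theorems in the literature, nor of a published polynomial bound for either $\mathbf H(d)$ or $\mathbf M_p(d)$. Our main results supply both.

\begin{theorem}\label{thm:H}
There is an absolute constant $C$ such that for every $d\ge3$ we have
\[
\mathbf H(d)\le Cd^2(\log d)^2.
\]
Moreover, if $M\ge\exp(Cd^2(\log d)^2)$, then
\[
C^{-1}\log d\le\mathbf H(d;M)\le C\log d.
\]
\end{theorem}

\begin{theorem}\label{thm:M}
For every $p\in(1,\infty)$ there is a constant $C_p$ such that for every $d\ge3$ we have
\begin{equation}\label{eq:Mfull}
\mathbf M_p(d)\le C_p\,d^{2/p}(\log d)^{C_p}.
\end{equation}
Moreover, there is an absolute constant $C$ such that, if $p\in[2,\infty)$ and $M\ge\exp(d^C)$, then
\begin{equation}\label{eq:Mtail}
C^{-1}(\log d)^{1/p}\le\mathbf M_p(d;M)\le C(\log d)^{1/p}.
\end{equation}
\end{theorem}

We add three remarks.
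\begin{enumerate}[label*={\arabic*.},itemsep=3pt]
\item By Plancherel's theorem, Theorem~\ref{thm:H} also bounds the $\ell^2(\Z^d)$ norms of the truncated discrete Hilbert transforms along the moment curve.

\item The lower bounds hold for all $M\ge1$ and all $p\in(1,\infty)$, so neither theorem has a degree-free version.

\item We do not determine the exact orders of $\mathbf H(d)$ and $\mathbf M_p(d)$, which we expect to be logarithmic. The factor $d^2$ counts the dyadic scales on which we have no estimate for Weyl sums. Up to logarithms, this is also where the Vinogradov--Korobov bound for $\sum_{n\le N}n^{it}$, with $d\simeq\log t/\log N$, becomes trivial.
\end{enumerate}

\subsection{Proof strategy for Theorems~\ref{thm:H} and~\ref{thm:M}}
For $\xi\in\R^d$ let $P_\xi(t)\coloneqq\xi_1t+\dots+\xi_dt^d$, and put
\[
m_N(\xi)\coloneqq\frac1N\sum_{n=1}^Ne(P_\xi(n)),\qquad
\Phi_N(\xi)\coloneqq\frac1N\int_0^Ne(P_\xi(t))\,dt.
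\]
For $\theta\in\mathbb Q^d$, let $\den\theta$ be the least common denominator of its coordinates, and let $G(\theta)\coloneqq m_{\den\theta}(\theta)$ be the normalized complete sum. Both theorems rest on the following statement.

\begin{proposition}[Inverse theorem]\label{prop:inv}
There is an absolute constant $C_0$ with the following property. Let $d\ge3$, $\delta\in(0,1)$ and $\log N\ge C_0d^2\log^2(d/\delta)$. If $|m_N(\xi)|\ge\delta$, then $\xi=\theta+\beta$ with $\theta\in\mathbb Q^d$,
\[
|G(\theta)|\ge\delta/2\qquad\text{and}\qquad|\beta_i|\le(C_0/\delta)^dN^{-i}\quad\text{for }1\le i\le d.
\]
\end{proposition}

We start from Vinogradov's observation~\cite{V} that one large Weyl sum produces many others, by shifting the variable. It therefore suffices to show that there are few essentially different polynomials with a large sum. We count them directly. On a very short interval, pigeonholing makes the members of a large family agree closely. Bernstein's inequality extends the agreement to a slightly longer interval, with a loss. If the sums over the new piece are large, the Cauchy--Schwarz inequality repairs the loss on a sizeable subfamily. Pieces with small sums are more expensive, and an entropy argument shows that they are rare.

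Theorem~\ref{thm:H} then follows from the circle method and the decomposition of the coefficients used by Parissis~\cite{P1,P2}. For Theorem~\ref{thm:M} we follow the scheme of Bourgain~\cite[Section~7]{B3}, including his duality argument. Since we work on $\Z^d$, we cannot afford to lose a constant factor per coordinate. We therefore build all frequency projections from probability measures, and use Weil's bound to keep their number small.

\subsection{Organization of the paper}
Section~\ref{sec:not} fixes notation, and Section~\ref{sec:tools} collects classical estimates with their dependence on the degree. Proposition~\ref{prop:inv} is proved in Section~\ref{sec:inv}, Theorem~\ref{thm:H} in Section~\ref{sec:H}, and Theorem~\ref{thm:M} in Section~\ref{sec:M}.

\section{Notation}\label{sec:not}

\subsection{Basic notation}
Throughout, $d\ge3$ and $[N]\coloneqq\Z\cap(0,N]$. The distance from $x\in\R$ to $\Z$ is $\|x\|$. We write $|E|$ for the length of $E\subseteq\R$ or the cardinality of $E\subseteq\Z^d$, and $\|D\|_I\coloneqq\sup_I|D|$.

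\subsection{Asymptotic notation}
The letter $C$ and the constants implied by $\lesssim$ and $O(\cdot)$ are absolute, unless a subscript shows a dependence. In particular, they never depend on $d$. Since $x/\log^2x$ is eventually increasing, for every $C$ there is $C'$ such that
\begin{equation}\label{eq:xlog}
x\ge C'd^2\log^2d\quad\Longrightarrow\quad x\ge Cd^2\log^2x.
\end{equation}

\subsection{The torus and the Fourier transform}
We represent $\T^d$ by $[-1/2,1/2)^d$ and set $\widehat f(\xi)\coloneqq\sum_{x\in\Z^d}f(x)e(x\cdot\xi)$. The multiplier of a convolution operator $B$ is denoted by $\widehat B$. For $Q\in\Z_+$ and $\xi\in\T^d$ we put
\[
\mathcal H_Q\coloneqq Q^{-1}\Z^d/\Z^d,\qquad
\rho(\xi)\coloneqq\max_{i\in[d]}\|\xi_i\|^{1/i},\qquad
\rho_Q(\xi)\coloneqq\min_{\theta\in\mathcal H_Q}\rho(\xi-\theta).
\]
The function $\rho$ is subadditive, and $\rho(\theta)\ge1/\den\theta$ for rational $\theta\ne0$. Finally,
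\[
\mathcal R(\delta)\coloneqq\{\theta\in\mathbb Q^d/\Z^d:|G(\theta)|\ge\delta\}.
\]

\section{Classical estimates}\label{sec:tools}

\subsection{Polynomials}
Let $D$ be a polynomial of degree at most $d$ and $I$ an interval. If $z\in\mathbb C$ lies within distance $r|I|$ of $I$, then
\begin{equation}\label{eq:bern}
|D(z)|\le\min\big\{e^{2d\sqrt r},(2+4r)^d\big\}\|D\|_I.
\end{equation}
Indeed, for $I=[-1,1]$ the point $z$ lies on an ellipse with foci $\pm1$ and major semi-axis $a\le1+2r$. Bernstein's inequality~\cite[Chapter~4]{DL} gives $|D(z)|\le(a+\sqrt{a^2-1})^d\|D\|_I$, and $a+\sqrt{a^2-1}=e^{\operatorname{arcosh}a}\le\min\{e^{2\sqrt r},2a\}$.

\begin{lemma}\label{lem:interp}
Let $J$ be an interval, $k\in\Z_+$ and $\eta\in(0,1]$. Suppose that a real polynomial $D$ satisfies $|D|\le\tau$ at $k$ points of $\overline J$ that are at least $\eta|J|/k$ apart. This holds, in particular, if $|D|\le\tau$ on a subset of $J$ of measure $\eta|J|$.
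\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\deg D<k$, then $\|D\|_J\le\tau(6/\eta)^k$.
\item If $|D(z)|\le1$ for all $z\in\mathbb C$ within $2|J|$ of $J$, then $\|D\|_J\le\tau(6/\eta)^k+2^{-k}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In a closed set of measure at least $\eta|J|$ the points can be chosen greedily from left to right. On $J$, the Lagrange interpolant of $D$ at these points is bounded by
\[
\tau\sum_{i=1}^k\frac{(k/\eta)^{k-1}}{(i-1)!\,(k-i)!}=\tau\frac{(2k/\eta)^{k-1}}{(k-1)!}\le\tau(6/\eta)^k.
\]
The interpolation error is at most $|J|^k\|D^{(k)}\|_J/k!$. This vanishes in case (i), and it is at most $2^{-k}$ in case (ii) by Cauchy's estimate.
\end{proof}

\subsection{Oscillatory integrals}
Let $P$ be a real polynomial of degree at most $d$ and $J$ an interval. We have
\begin{align}
\sum_{n\in J}e(P(n))&=\int_Je(P(t))\,dt+O(d)&&\text{if }\|P'\|_J\le3/4,\label{eq:vdc1}\\
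\Big|\int_Je(P(t))\,dt\Big|&\le|\{t\in J:|P'(t)|\le\tau\}|+O(d/\tau)&&\text{for }\tau>0.\label{eq:vdc2}
\end{align}
Both follow from \cite[Lemmas~4.2 and~4.8]{Ti}, after $J$ is split into $O(d)$ intervals on which $P'$ is monotone and $|P'|-\tau$ has constant sign. We also use Vinogradov's bound
\begin{equation}\label{eq:vin}
|\Phi_N(\beta)|\lesssim\big(\max_{i\in[d]}|\beta_i|N^i\big)^{-1/d},
\end{equation}
which holds with an absolute constant in every degree $d\ge1$, see \cite[Chapter~1]{ACK} or~\cite{P2}. The proof of the next lemma is the argument of Parissis~\cite{P1,P2}.

\begin{lemma}\label{lem:Phi}
For every $\beta\in[-1/2,1/2)^d$ we have
\[
\sum_{j\ge0}\ \sup_{2^j\le N\le2^{j+1}}\big|\Phi_N(\beta)-\one_{2^j\rho(\beta)<1}\big|\lesssim\log d.
\]
\end{lemma}
\begin{proof}
Split $[d]$ into the $O(\log d)$ blocks $2^{l-1}<i\le2^l$, and let $\rho_l$ be the maximum of $|\beta_i|^{1/i}$ over the $l$th block. If $N\rho_l<1$, deleting this block changes $\Phi_N$ by at most $2\pi\sum_i(N\rho_l)^i/(i+1)\lesssim N\rho_l$. Suppose that $l$ is the largest index with $N\rho_l\ge1$. We delete the later blocks and apply \eqref{eq:vin} in degree $2^l$, which bounds the remaining integral by $O((N\rho_l)^{-1/2})$. If there is no such $l$, we delete all the blocks. In either case
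\[
\big|\Phi_N(\beta)-\one_{N\rho(\beta)<1}\big|\lesssim\sum_l\min\{N\rho_l,(N\rho_l)^{-1/2}\}.
\]
Each $l$ contributes $O(1)$ to the sum over $j$. Replacing $N$ by $2^j$ in the indicator affects at most two values of $j$.
\end{proof}

\subsection{Complete sums}
If $\den\theta\le Q$, then $\sum_{n\in[t]}e(P_\theta(n))=G(\theta)t+O(Q)$. Hence, for $\beta\in[-1/2,1/2)^d$,
\begin{align}
m_N(\theta+\beta)&=G(\theta)\Phi_N(\beta)+O\Big(\frac QN\Big(1+\sum_{i\in[d]}|\beta_i|N^i\Big)\Big),\label{eq:maj1}\\
m_N(\theta+\beta)&=G(\theta)+O\big(Q/N+N\rho(\beta)\big).\label{eq:maj2}
\end{align}
The first formula follows by partial summation. The second is trivial unless $N\rho(\beta)\le1/2$, and then $|P_\beta|\le2N\rho(\beta)$ on $[0,N]$.

Suppose that $\den\theta=\varpi^a$, where $\varpi$ is prime and $a\ge1$. Then
\begin{equation}\label{eq:gauss}
|G(\theta)|\le5\varpi^{-a/d},\qquad\text{and}\qquad
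|G(\theta)|\le\begin{cases}d\varpi^{-1/2}&\text{if }\varpi>d,\ a=1,\\ d\varpi^{-1}&\text{if }\varpi>d,\ a\ge2.\end{cases}
\end{equation}
The first is Hua's bound in the form proved by Cochrane and Zheng~\cite{CZ}, and the second is Weil's bound~\cite[Chapter~11]{IK}. For the third, averaging over shifts by multiples of $\varpi^{a-1}$ leaves only the roots of $\varpi^aP_\theta'$ modulo $\varpi$.

\begin{lemma}\label{lem:den}
Let $0<\delta\le1/d$ and $\lambda\coloneqq\log(1/\delta)$. There is a finite set $\mathcal Q\subset\Z_+$ such that $\Sigma(\delta)\coloneqq\bigcup_{Q\in\mathcal Q}\mathcal H_Q$ contains $\mathcal R(\delta)$, and the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\log Q\lesssim d^2\lambda^2$ for every $Q\in\mathcal Q$.
\item The least common multiple of $\mathcal Q$ is at most $\exp(C\delta^{-6})$.
\item $\one_{\Sigma(\delta)}=\sum_{Q\in\mathcal Q}c_Q\one_{\mathcal H_Q}$ with $\sum_Q|c_Q|\le\exp(C\lambda^2)$.
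\end{enumerate}
\end{lemma}
\begin{proof}
Let $q_\varpi$ be the largest power of the prime $\varpi$ not exceeding $(5/\delta)^d$. For each set $S$ of at most $\log_2(1/\delta)$ primes in $(2d,\delta^{-4}]$, put
\[
Q_S\coloneqq\operatorname{lcm}\Big(\prod_{\varpi\le4d^2}\varpi,\ \prod_{\varpi\le2d}q_\varpi,\ \prod_{\varpi\in S}q_\varpi\Big),
\]
and let $\mathcal Q$ consist of these numbers. Parts (i) and (ii) follow from $\log q_\varpi\lesssim d\lambda$ and Chebyshev's bound.

Let $\theta\in\mathcal R(\delta)$ have primary components $\theta_\varpi$. Then $G(\theta)=\prod_\varpi G(\theta_\varpi)$, so every factor has modulus at least $\delta$. By \eqref{eq:gauss}, $\den\theta_\varpi$ divides $q_\varpi$. Let $S$ consist of the primes $\varpi>2d$ with $\varpi^2\mid\den\theta$ and the primes $\varpi>4d^2$ with $\varpi\mid\den\theta$. For these, $|G(\theta_\varpi)|\le\min\{1/2,d\varpi^{-1/2}\}$. Thus $S$ is one of the sets above, and $\theta\in\mathcal H_{Q_S}$.

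Since $\gcd(Q_S,Q_{S'})=Q_{S\cap S'}$, each $\theta\in\Sigma(\delta)$ lies in $\mathcal H_{Q_S}$ for a unique minimal $S$. M\"obius inversion gives
\[
\one_{\Sigma(\delta)}=\sum_S\sum_{S'\subseteq S}(-1)^{\#(S\setminus S')}\one_{\mathcal H_{Q_{S'}}},
\]
and this sum has at most $\exp(C\lambda^2)$ terms.
\end{proof}

\section{Large Weyl sums: Proof of Proposition~\ref{prop:inv}}\label{sec:inv}

A \emph{family} is a finite list of real polynomials of degree at most $d$, with repetitions allowed. The heart of the matter is the following count.

\begin{proposition}\label{prop:large}
There is an absolute constant $C_1$ with the following property. Let $0<\delta\le1/\max\{d,\log N\}$, put $\lambda\coloneqq\log(1/\delta)$, and assume that $\log N\ge C_1d^2\lambda^2$. Let $\mathcal F$ be a family of at least $\exp(C_1d^2\lambda^2)$ polynomials, each with $|\sum_{n\in[N]}e(P(n))|\ge\delta N$. Then two members of $\mathcal F$ have a difference $\sum_ic_it^i$ with
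\[
\|c_i\|\le(10d)^{-1}N^{-i}\qquad\text{for every }i\in[d].
\]
\end{proposition}

We need two lemmas. A \emph{dyadic interval} is a half-open interval obtained from $(0,N]$ by repeated bisection. Given $P$, we write $S(I)\coloneqq|\sum_{n\in I}e(P(n))|$, and we call $I$ \emph{light} for $P$ if $S(I)<\delta|I|/8$. Note that $S(I)\le2|I|$ when $|I|\ge1$.

Fix $U,R\in\Z_+$ with $2^{U+R}\le N$. A \emph{chain} is a sequence of dyadic intervals $I_0\subset\dots\subset I_U=(0,N]$ with $|I_u|=2^{u-U}N$. There are $2^U$ chains. Let $f_P(I)$ be the maximum, over $0\le r\le R$, of the proportion of light intervals among the $2^r$ dyadic subintervals of $I$ of length $2^{-r}|I|$.

\begin{lemma}[Regular chains]\label{lem:chain}
If $S((0,N])\ge\delta N$, then at least $\delta2^U/4$ chains have no light member and satisfy
\begin{equation}\label{eq:chain}
\sum_{u=0}^Uf_P(I_u)\le28R\log(2/\delta).
\end{equation}
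\end{lemma}
\begin{proof}
Choose random dyadic intervals $I_U\supset I_{U-1}\supset\dots\supset I_{-R}$, passing from each to one of its halves $J$ with probability proportional to $S(J)$. Let $\mu(I)$ be the probability of visiting $I$. The triangle inequality and induction give $\mu(I)\le S(I)/S((0,N])$. Hence
\[
w(I)\coloneqq\frac{\mu(I)N}{|I|}\le\frac{S(I)}{\delta|I|}\le\frac2\delta,
\]
and $w(I)<1/8$ if $I$ is light. The maximal intervals with $w<1/4$ are disjoint, so the probability of visiting one of them is at most $1/4$.

Let $\psi(x)\coloneqq x\log x-x+1$. For an interval $I$ with $w(I)>0$, let $D_r(I)$ be the average of $\psi(w(J)/w(I))$ over the dyadic $J\subseteq I$ of length $2^{-r}|I|$. This is a relative entropy, and it is nondecreasing in $r$ by convexity. We have $\psi\ge0$, and $\psi\ge1/7$ on $[0,1/2]$. Therefore $f_P(I)\le7D_R(I)$ whenever $w(I)\ge1/4$.

The numbers $h_u\coloneqq\mathbb E\log w(I_u)$ lie in $[0,\log(2/\delta)]$, and $\mathbb ED_R(I_u)=h_{u-R}-h_u$. Summing, we obtain
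\[
\mathbb E\sum_{u=0}^UD_R(I_u)\le R\log(2/\delta).
\]
By Markov's inequality, both conclusions hold with probability at least $1/2$. A single chain has probability at most $2^{1-U}/\delta$, and the lemma follows.
\end{proof}

For a family $\mathcal F$ and an interval $J$, set
\[
\Delta(J)\coloneqq\max_{P_1,P_2\in\mathcal F}\|P_1'-P_2'\|_J.
\]
Passing to a subfamily cannot increase this quantity.

\begin{lemma}[Stationary sets]\label{lem:CS}
There is an absolute constant $C_2$ with the following property. Suppose that $J$ is light for no member of $\mathcal F$, that $\Delta(J)\le1/2$, and that $\tau\coloneqq C_2d/(\delta^2|J|)\le1$. Put $\eta\coloneqq\delta^2/512$. Then there is $P_0\in\mathcal F$ such that a proportion at least $\eta$ of the members $P\in\mathcal F$ satisfy $|P'-P_0'|\le\tau$ on a subset of $J$ of measure $\eta|J|$.
\end{lemma}
\begin{proof}
Multiply each sum over $J$ by a unimodular constant to make it positive, average over $\mathcal F$, and apply the Cauchy--Schwarz inequality in $n$. This shows that the average of $|\sum_{n\in J}e(P(n)-P_0(n))|$ over $P,P_0\in\mathcal F$ is at least $\delta^2|J|/128$. For some $P_0$, this sum is therefore at least $2\eta|J|$ for a proportion at least $\eta$ of the members $P$. Now apply \eqref{eq:vdc1} and \eqref{eq:vdc2} to $P-P_0$.
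\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
We repeatedly pass to subfamilies, and say that a passage \emph{costs} $c$ if it keeps a proportion at least $e^{-c}$. It suffices to reach, at total cost $O(d^2\lambda^2)$, a family in which every pair satisfies the conclusion. Note that $\lambda\ge\log d\ge\log3$, so that $12/\eta\le e^{10\lambda}$.

\step{Step 1: Choosing the scales and the chain}
Let $A\ge160$ be a large absolute constant, and let $C_1$ be large in terms of $A$. Put $L_u\coloneqq2^{u-U}N$, where $U$ is chosen so that $\delta^{-A}\le L_0<2\delta^{-A}$. Let $R$ be the least integer with $2^R\ge216d^2$. For $A$ large we have
\begin{equation}\label{eq:L0}
2^{R+1}C_2d\delta^{-2}\le L_0^{1/4}.
\end{equation}
Define
\[
k_u\coloneqq\Big\lfloor\frac{\log L_u}{20\lambda}\Big\rfloor,
\]
so that $8\le k_{u-1}\le k_u\le k_{u-1}+1$. Let $u_1\le U$ be the first index with $k_{u_1}\ge10d$.

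By Lemma~\ref{lem:chain} and averaging, at cost $O(\lambda)$ we may assume that one chain $(I_u)$ has the properties in that lemma for every $P\in\mathcal F$.

\step{Step 2: The shortest interval}
Let $a$ be the integer part of the left endpoint of $I_0$, and expand each $P$ in powers of $t-a$. After subtracting a polynomial with integer coefficients, we may assume that the coefficients lie in $[0,1)$. This affects neither the hypothesis nor the conclusion. We pigeonhole the $d$ nonconstant coefficients to precision $2^{-k_0}d^{-2}(2L_0)^{-d}$, at cost $O(d^2\lambda)$. This gives the case $u=0$ of
\begin{equation}\label{eq:state}
\Delta(I_u)\le2^{2-k_u}.
\end{equation}

\step{Step 3: Doubling the interval}
Let $1\le u\le u_1$, write $k=k_u\le10d$, and assume \eqref{eq:state} for $u-1$. Divide $I_u$ into $2^r$ equal pieces, where $r$ is least with $2^r\ge216d^2/k^2$. Then $1\le r\le R$. We treat first the pieces in $I_{u-1}$, and then the others in order of their distance from $I_{u-1}$. On each piece $J$ we will achieve $\Delta(J)\le2^{2-k}$, which proves \eqref{eq:state} for $u$.

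When $J$ is reached, it lies in or is adjacent to an interval $I\supseteq I_{u-1}$ with $\Delta(I)\le2^{3-k}$. Moreover, $3|J|\le(k/6d)^2|I|$. So \eqref{eq:bern} gives
\begin{equation}\label{eq:complex}
|P_1'(z)-P_2'(z)|\le2^{3-k}e^{k/3}\le1/2
\end{equation}
for all $P_1,P_2\in\mathcal F$ and all $z\in\mathbb C$ within $2|J|$ of $J$. At cost $\log2$, the piece $J$ is light either for no member or for every member.

In the first case we apply Lemma~\ref{lem:CS}, at cost $O(\lambda)$. By \eqref{eq:L0} we have $\tau\le L_u^{-1/2}$, while $(12/\eta)^k\le e^{10\lambda k}\le L_u^{1/2}$. Lemma~\ref{lem:interp}(ii) and \eqref{eq:complex} give $\|P'-P_0'\|_J\le2^{1-k}$ for every remaining $P$. Hence $\Delta(J)\le2^{2-k}$.

In the second case we fix $P_0\in\mathcal F$ and pigeonhole the values of $P'-P_0'$ at $k$ equally spaced points of $J$, to precision $12^{-k}$. By \eqref{eq:complex} this costs $O(k^2)$. Lemma~\ref{lem:interp}(ii), with $1$ in place of $\eta$, gives $\Delta(J)\le2^{1-k}$.

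\step{Step 4: The cost of the doublings}
Since $k_u\gtrsim(\lambda+u)/\lambda$, the total number of pieces is
\[
\lesssim\sum_{u\ge1}\frac{d^2}{k_u^2}\lesssim d^2\lambda^2\sum_{u\ge1}\frac1{(\lambda+u)^2}\lesssim d^2\lambda.
\]
Thus the halvings and the pieces of the first kind cost $O(d^2\lambda^2)$ altogether. Let $P$ be any member that survives Step~3. Every piece of the second kind is light for $P$. At level $u$ there are therefore $O(f_P(I_u)d^2/k_u^2)$ such pieces, each costing $O(k_u^2)$. By \eqref{eq:chain} their total cost is $O(d^2R\lambda)=O(d^2\lambda^2)$.

\step{Step 5: Long jumps}
Suppose that $u\ge u_1$ and $\Delta(I_u)\le1/2$, as is now the case for $u=u_1$. Then $\log L_u\ge200d\lambda$. The interval $I_u$ is light for no member. So at cost $O(\lambda)$ we may apply Lemma~\ref{lem:CS} to it, followed by Lemma~\ref{lem:interp}(i) with $k=d$. Using \eqref{eq:L0}, we obtain
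\begin{equation}\label{eq:jump}
\Delta(I_u)\le2C_2d\delta^{-2}e^{10d\lambda}L_u^{-1}\le L_u^{-1/2}.
\end{equation}
Let $u'\coloneqq\min\{U,u+\lfloor(4d)^{-1}\log_2L_u\rfloor\}$. By \eqref{eq:bern}, $\Delta(I_{u'})\le8^dL_u^{-1/4}\le1/2$, so we can repeat the argument with $u'$. Each jump but the last multiplies $\log L_u$ by at least $1+1/(8d)$. Hence \eqref{eq:jump} holds for $u=U$ after $O(d\log\log N)=O(d\lambda)$ jumps, at total cost $O(d\lambda^2)$.

\step{Step 6: The coefficients}
We now have $\Delta((0,N])\le e^{Cd\lambda}/N$. By \eqref{eq:bern} and Cauchy's estimate on the circle $|z|=N$, the difference $\sum_ic_it^i$ of any two members satisfies $|c_i|N^i\le e^{Cd\lambda}$ for $i\in[d]$, with a larger $C$. A last pigeonholing, at cost $O(d^2\lambda)$, improves this to $|c_i|N^i\le1/(10d)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inv}]
Put $\delta'\coloneqq\frac12\min\{\delta,1/d,1/\log N\}$ and $W\coloneqq\lceil\exp(C_1d^2\log^2(1/\delta'))\rceil$. If $C_0$ is large, then \eqref{eq:xlog} gives $d/\delta\le W\le N^{1/4}$. For $a\in[W]$, the sum of $e(P_\xi(n+a))$ over $n\in[N]$ has modulus at least $\delta N-2W\ge\delta'N$. Proposition~\ref{prop:large}, applied with $\delta'$, provides $a<b$ in $[W]$ such that
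\[
P_\xi(t+b)-P_\xi(t+a)=Z(t)+E(t),\qquad Z\in\Z[t],\quad\deg E<d,\quad\|E\|_*\le\tfrac12+\tfrac1{10}.
\]
Here $\|\sum_ic_it^i\|_*\coloneqq\sum_i|c_i|N^i$.

Define $\beta\in\R^d$ by $P_\beta(t+b)-P_\beta(t+a)=E(t)$, and put $\theta\coloneqq\xi-\beta$ and $h\coloneqq b-a$. Then $P_\theta(t+b)-P_\theta(t+a)=Z(t)$. Consequently $\theta$ is rational, and $e(P_\theta(n))$ has period $h$.

We have $E(t)=\int_a^bP_\beta'(t+s)\,ds$. For $0\le s\le W$,
\[
\|P_\beta'(\cdot+s)-P_\beta'\|_*\le\big((1+W/N)^d-1\big)\|P_\beta'\|_*\le\tfrac1{10}\|P_\beta'\|_*.
\]
It follows that $h|P_\beta'|\le h\|P_\beta'\|_*\le2/3$ on $[0,N]$. We may therefore apply \eqref{eq:vdc1} on each residue class modulo $h$, and we obtain
\[
m_N(\xi)=G(\theta)\Phi_N(\beta)+O(dh/N).
\]
The error is at most $\delta/2$, so $|G(\theta)|$ and $|\Phi_N(\beta)|$ are both at least $\delta/2$. The bound for $\beta$ follows from \eqref{eq:vin}.
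\end{proof}

\section{The circle method: Proof of Theorem~\ref{thm:H}}\label{sec:H}

Let $J_*\coloneqq\lceil C_3d^2\log^2d\rceil$, where $C_3$ is a large absolute constant. For $j\ge J_*$ and $\xi\in\T^d$ put
\[
\mathcal R_j\coloneqq\mathcal R(j^{-2}/2),\qquad
\sigma_j(\xi)\coloneqq\sum_{\theta\in\mathcal R_j}G(\theta)\one_{2^j\rho(\xi-\theta)<1}.
\]

\begin{lemma}\label{lem:circle}
For every $\xi\in\T^d$ we have
\begin{align}
\sum_{j\ge J_*}\ \max_{2^j\le N\le2^{j+1}}|m_N(\xi)-\sigma_j(\xi)|&\lesssim\log d,\label{eq:circ1}\\
\sum_{j\ge J_*}|m_{2^{j+1}}(\xi)-m_{2^j}(\xi)|&\lesssim\log d.\label{eq:circ2}
\end{align}
\end{lemma}
\begin{proof}
Let $j\ge J_*$ and $2^j\le N\le2^{j+1}$. By \eqref{eq:xlog} and Lemma~\ref{lem:den}, all denominators in $\mathcal R_j$ are at most $2^{j/10}$. Distinct points of $\mathcal R_j$ are thus at $\rho$-distance at least $2^{-j/5}$. Also, Proposition~\ref{prop:inv} applies with $\delta=j^{-2}$, and $(C_0j^2)^d\le2^{j/10}$.

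Call $\theta$ \emph{active at $j$} if $\theta\in\mathcal R_j$ and $\|\xi_i-\theta_i\|\le2^{j/10-ij}$ for all $i\in[d]$. In that case $\rho(\xi-\theta)\le2^{-9j/10}$, so at most one point is active at $j$. Only an active point can contribute to $\sigma_j(\xi)$. If no point is active, then $|m_N(\xi)|<j^{-2}$ and $\sigma_j(\xi)=0$. If $\theta$ is active, then \eqref{eq:maj1} gives
\begin{equation}\label{eq:active}
m_N(\xi)-\sigma_j(\xi)=G(\theta)\big(\Phi_N(\xi-\theta)-\one_{2^j\rho(\xi-\theta)<1}\big)+O(2^{-j/2}).
\end{equation}

List the points that are ever active as $\theta^{(1)},\theta^{(2)},\dots$, in the order of their first active times $j_1<j_2<\cdots$. Since $\rho(\theta^{(l+1)}-\theta^{(l)})\le2^{1-9j_l/10}$, the point $\theta^{(l+1)}$ is not in $\mathcal R_{j_l}$. Hence $|G(\theta^{(l+1)})|\le j_l^{-2}$, and
\[
\sum_l|G(\theta^{(l)})|\lesssim1.
\]
Together with \eqref{eq:active} and Lemma~\ref{lem:Phi}, this proves \eqref{eq:circ1}. Each $\theta^{(l)}$ contributes to $\sigma_j(\xi)$ for an interval of indices $j$. So $\sum_j|\sigma_{j+1}(\xi)-\sigma_j(\xi)|\lesssim1$, and \eqref{eq:circ2} follows.
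\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
We may assume that $P=P_\xi$. Let $\xi^*\coloneqq((-1)^i\xi_i)_{i\in[d]}$, so that $P_\xi(-n)=P_{\xi^*}(n)$. Both $G$ and $\rho$ are invariant under this reflection, hence $\sigma_j(\xi^*)=\sigma_j(\xi)$. By partial summation,
\[
\sum_{N'\le|n|\le N}\frac{e(P_\xi(n))}n=\sum_{n=N'}^N\frac{m_n(\xi)-m_n(\xi^*)}n+O(1).
\]
For $N'\ge2^{J_*}$ this is $O(\log d)$ by \eqref{eq:circ1}. The terms with $|n|<2^{J_*}$ contribute $O(J_*)$. This proves both upper bounds.

By~\cite{P1}, there are a real polynomial $W$ of degree at most $d$ and $0<a<b$ such that $|\int_{a\le|t|\le b}e(W(t))\,dt/t|\gtrsim\log d$. This integral is the limit of the Riemann sums $\sum_{aK\le|n|\le bK}e(W(n/K))/n$ as $K\to\infty$. Hence $\mathbf H(d;M)\gtrsim\log d$ for every $M$.
\end{proof}

\section{Maximal inequalities: Proof of Theorem~\ref{thm:M}}\label{sec:M}

Let $\gamma(n)\coloneqq(n,n^2,\dots,n^d)$, and for $f\colon\Z^d\to\mathbb C$ put
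\[
A_jf(x)\coloneqq2^{-j}\sum_{n\in[2^j]}f(x-\gamma(n)),
\]
so that $\widehat A_j=m_{2^j}$. Collecting powers of $n$, we can write $T_1^{P_1(n)}\cdots T_k^{P_k(n)}=S_0S_1^n\cdots S_d^{n^d}$ with commuting maps $S_i$. By Calder\'on's transference principle~\cite{C} and positivity, $\mathbf M_p(d;2^J)$ is at most twice the norm of $f\mapsto\sup_{j\ge J}|A_jf|$ on $\ell^p(\Z^d)$.

\subsection{Three auxiliary inequalities}
An \emph{average} will mean convolution with a probability measure on $\Z^d$. The first lemma isolates the duality argument of \cite[Section~7]{B3}.

\begin{lemma}\label{lem:dual}
Let $r\ge3$ be an integer and $(U_j)$ a finite sequence of averages. For disjoint finite sets $E_j\subset\Z^d$ with union $E$, put
\[
h_j\coloneqq U_j^*\one_{E_j},\qquad F\coloneqq\sum_jh_j,\qquad Y\coloneqq\max\{\|F\|_r,|E|^{1/r}\}.
\]
Suppose that for all such sets
\begin{equation}\label{eq:dual}
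\mathcal S\coloneqq\sum_{j_1<\dots<j_r}\big\langle\one_{E_{j_1}},U_{j_1}(h_{j_2}\cdots h_{j_r})\big\rangle\le K|E|^{1/r}Y^{r-1}.
\end{equation}
Then $\|\sup_j|U_jf|\|_p\lesssim_{p,r,K}\|f\|_p$ for every $p>r'\coloneqq r/(r-1)$.
\end{lemma}
\begin{proof}
Since $0\le h_j\le1$, expanding the power gives $\|F\|_r^r\le r!\,\mathcal S+r^2\|F\|_{r-1}^{r-1}$. As $\|F\|_1=|E|$, H\"older's inequality gives $\|F\|_{r-1}^{r-1}\le|E|^{1/r}Y^{r-1}$. Hence $Y\lesssim_{r,K}|E|^{1/r}$. Now let $E_j$ be the set on which $j$ is the first index with $|U_jf|>\alpha$. Then $\alpha|E|\le\langle|f|,F\rangle\lesssim_{r,K}\|f\|_{r'}|E|^{1/r}$. This is a weak type $(r',r')$ bound, which we interpolate with the trivial bound on $\ell^\infty$.
\end{proof}

For $T\ge Q$, let $B_{Q,T}$ be the uniform average over $\{y\in Q\Z^d:0\le y_i<T^i\text{ for }i\in[d]\}$. Its kernel $b$ satisfies
\begin{equation}\label{eq:shift}
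\|b(\cdot-v)-b\|_1\le2\sum_{i\in[d]}|v_i|T^{-i},\qquad v\in Q\Z^d.
\end{equation}
Its multiplier is $\mathcal H_Q$-periodic and is a product of normalized geometric sums, so
\begin{equation}\label{eq:Bhat}
|\widehat B_{Q,T}(\xi)-1|\lesssim T\rho_Q(\xi),\qquad|\widehat B_{Q,T}(\xi)|\lesssim(T\rho_Q(\xi))^{-1}.
\end{equation}

\begin{lemma}[One modulus]\label{lem:one}
Let $p\in(1,\infty)$, let $t,J\ge0$ be integers with $2^{J-t}\ge Q$, and put $B_j\coloneqq B_{Q,2^{j-t}}$. Then
\[
\big\|\sup_{j\ge J}|B_jf|\big\|_p\lesssim_p\|f\|_p,\qquad
\big\|\sup_{j\ge J}|A_jB_jf|\big\|_p\lesssim_p(t+1)^{1/p}\|f\|_p.
\]
\end{lemma}
\begin{proof}
Fix $r\ge3$ with $r'<p$. For the second bound it suffices to verify \eqref{eq:dual}, with $K\lesssim_r1$, for $U_j=A_jB_j$ and finitely many $j\ge J$ in one residue class modulo $t+1$.

The kernel of $U_j$ is the law of $\gamma(n)+y$, where $n\in[2^j]$ and the point $y$ of the box defining $B_j$ are uniform. Let $\bar n\in[Q]$ be congruent to $n$ modulo $Q$. Then $\gamma(n)+y=\gamma(\bar n)+v$, where $v\in Q\Z^d$ and $|v_i|\le2\cdot2^{ij}$. Let $V_j$ be the average whose kernel is the law of $\gamma(\bar n)$, and let $V$ be the uniform average over $\gamma([Q])$. Their kernels differ by at most $2Q2^{-j}$ in $\ell^1$.

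Put $F_j\coloneqq\sum_{l>j}h_l$. Every index $l$ here exceeds $j+t$, so \eqref{eq:shift} gives
\[
\|F_j(\cdot-v)-F_j\|_r\le a_j\coloneqq8\sum_{l>j+t}2^{j+t-l}|E_l|^{1/r}.
\]
By Young's inequality, $\sum_ja_j^r\lesssim_r|E|$. Since $F_j(\cdot-v)\le F+|F_j(\cdot-v)-F_j|$, H\"older's inequality yields
\begin{align*}
\mathcal S\le\sum_j\langle\one_{E_j},U_j(F_j^{r-1})\rangle
&\lesssim_r\sum_j\langle\one_{E_j},V_j(F^{r-1})\rangle+\sum_j|E_j|^{1/r}a_j^{r-1}\\
&\lesssim_r\langle\one_E,V(F^{r-1})\rangle+\sum_{j\ge J}Q2^{-j}|E|^{1/r}Y^{r-1}+|E|.
\end{align*}
Each of the last three terms is $O(|E|^{1/r}Y^{r-1})$. The first bound is proved in the same way, with $v=y$ and with $V_j=V$ the identity. In that case $|v_i|\le2^{i(j-t)}$, so no residue classes are needed.
\end{proof}

\begin{lemma}[Finitely many scales]\label{lem:fin}
For $p\in(1,\infty)$ there is $C_p$ such that, for every $J\ge d$,
\[
\big\|\max_{0\le j\le J}|A_jf|\big\|_p\le C_p\,d^{2/p}(\log J)^{C_p}\|f\|_p.
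\]
\end{lemma}
\begin{proof}
Fix $r\ge3$ with $r'<p$, let $D$ be large in terms of $r$, and put
\[
\lambda_1\coloneqq\log J,\qquad\lambda_\nu\coloneqq D\lambda_{\nu-1}^2,\quad\delta_\nu\coloneqq e^{-\lambda_\nu}\quad(2\le\nu\le r),\qquad L\coloneqq\lceil Dd^2\lambda_r^2\rceil.
\]
Then $L\lesssim_rd^2(\log J)^{2^r}$. The indices $j<L$ contribute at most $L^{1/p}\|f\|_p$. So it suffices to verify \eqref{eq:dual}, with $K\lesssim_r1$, for $U_j=A_j$ and the indices $L\le j\le J$ in one residue class modulo $3L$.

Fix such indices $j_1<\dots<j_r$. Let $T\coloneqq2^{j_1+L}$ and $\kappa(\xi)\coloneqq\prod_{i\in[d]}\max\{0,1-T^i\|\xi_i\|\}$. The function $\kappa$ is supported in $\{\rho\le1/T\}$ and has nonnegative Fourier coefficients. For $2\le\nu\le r$ define $\Pi_\nu$ by
\[
\widehat\Pi_\nu(\xi)\coloneqq\sum_{\theta\in\Sigma(\delta_\nu/2)}\kappa(\xi-\theta).
\]
By Lemma~\ref{lem:den}(i), the moduli $Q$ involved are at most $2^{L/(10r)}$. So the summands have disjoint supports, and $0\le\widehat\Pi_\nu\le1$. For each such $Q$, the function $\sum_{\theta\in\mathcal H_Q}\kappa(\cdot-\theta)$ has nonnegative Fourier coefficients and equals $1$ at the origin. It is therefore the multiplier of an average, and Lemma~\ref{lem:den}(iii) gives
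\begin{equation}\label{eq:Pinf}
\|\Pi_\nu h_{j_\nu}\|_\infty\le\exp(C\lambda_\nu^2).
\end{equation}
If $|\widehat A_{j_\nu}(\xi)|\ge\delta_\nu$, then Proposition~\ref{prop:inv} gives $\theta\in\mathcal R(\delta_\nu/2)$ with $\rho(\xi-\theta)\le2^{L-j_\nu}\le2^{-L}/T$. In that case $1-\widehat\Pi_\nu(\xi)\le2^{1-L}\le\delta_\nu$. By Plancherel's theorem,
\begin{equation}\label{eq:P2}
\|h_{j_\nu}-\Pi_\nu h_{j_\nu}\|_2\le\delta_\nu|E|^{1/2}.
\end{equation}

Let $H\coloneqq\prod_{\nu=2}^rh_{j_\nu}$ and $\widetilde H\coloneqq\prod_{\nu=2}^r\Pi_\nu h_{j_\nu}$, and note that $\|H\|_2\le|E|^{1/2}$. We replace the factors one at a time, in increasing order of $\nu$. From \eqref{eq:Pinf} and \eqref{eq:P2} we get
\[
\|H-\widetilde H\|_2\le\sum_{\nu=2}^r\exp(Cr\lambda_{\nu-1}^2)\delta_\nu|E|^{1/2}\le J^{-r}|E|^{1/2}.
\]
The Fourier transform of $\widetilde H$ is supported on points $\theta+\beta$ with $\den\theta\le2^{L/10}$ and $\rho(\beta)\le r/T$. By \eqref{eq:maj2}, at such points both $\widehat A_{j_1}$ and $\widehat A_L$ equal $G(\theta)+O_r(2^{-L/2})$. Since $2^{-L/2}\le J^{-r}$, we conclude that
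\[
|\langle\one_{E_{j_1}},(A_{j_1}-A_L)H\rangle|\lesssim_rJ^{-r}|E|.
\]
There are at most $J^r$ tuples. Hence $\mathcal S\le\langle\one_E,A_L(F^{r-1})\rangle+O_r(|E|)\lesssim_r|E|^{1/r}Y^{r-1}$.
\end{proof}

\subsection{Conclusion of the argument}
\begin{proof}[Proof of Theorem~\ref{thm:M}]
Fix $p\in(1,\infty)$.

\step{Step 1: Decomposing the averages}
Let $s_0\coloneqq\lceil D\log d\rceil$, where $D$ is large in terms of $p$. For $s\ge s_0$, let $Q_s$ be the least common multiple of the denominators in $\mathcal R(2^{-s-1})$, and put
\[
J_s\coloneqq2^{7s},\qquad t_s\coloneqq3ds,\qquad B_{s,j}\coloneqq B_{Q_s,2^{j-t_s}},\qquad U_{s,j}\coloneqq A_jB_{s,j}\quad(j\ge J_s).
\]
Clearly $Q_s\mid Q_{s+1}$. By Lemma~\ref{lem:den}(ii) and the choice of $s_0$,
\begin{equation}\label{eq:param}
Q_{s+1}\le2^{J_s/4},\qquad8dt_{s+1}\le J_s,\qquad J_*\le J_s.
\end{equation}
If $j\ge J_s$ and $|\widehat A_j(\xi)|\ge2^{-s}$, then $\rho_{Q_s}(\xi)\le2^{2ds-j}$ by Proposition~\ref{prop:inv}. So \eqref{eq:Bhat} gives
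\begin{equation}\label{eq:close}
\|\widehat A_j-\widehat U_{s,j}\|_\infty\lesssim2^{-s},\qquad j\ge J_s.
\end{equation}
By telescoping,
\begin{equation}\label{eq:split}
\sup_{j\ge J_{s_0}}|A_jf|\le\sup_{j\ge J_{s_0}}|U_{s_0,j}f|+\sum_{s\ge s_0}(\mathcal E_sf+\mathcal E_s'f),
\end{equation}
where
\[
\mathcal E_sf\coloneqq\max_{J_s\le j<J_{s+1}}|(A_j-U_{s,j})f|,\qquad
\mathcal E_s'f\coloneqq\sup_{j\ge J_{s+1}}|(U_{s+1,j}-U_{s,j})f|.
\]

\step{Step 2: The operators $\mathcal E_s$ on $\ell^2$}
Let $\mu_j\coloneqq\widehat A_j(1-\widehat B_{s,j})$. By \eqref{eq:circ2} and \eqref{eq:Bhat} we have $\sum_{j\ge J_s}|\mu_{j+1}-\mu_j|\lesssim\log d\le s$. Together with \eqref{eq:close}, this gives $\sum_l|\mu_{j_{l+1}}-\mu_{j_l}|^2\lesssim s2^{-s}$ for every increasing sequence of indices $j_l\ge J_s$. As in~\cite{MT}, we use the Rademacher--Menshov inequality
\[
\max_{0\le j\le2^n}|a_j|\le|a_0|+\sum_{i=0}^n\Big(\sum_{0\le l<2^{n-i}}|a_{(l+1)2^i}-a_{l2^i}|^2\Big)^{1/2}.
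\]
With $n=7(s+1)$ and Plancherel's theorem, it yields $\|\mathcal E_sf\|_2\lesssim s^{3/2}2^{-s/2}\|f\|_2$.

\step{Step 3: The operators $\mathcal E_s'$ on $\ell^2$}
Given $\xi$, let $\theta\in\mathcal H_{Q_{s+1}}$ be nearest to it in every coordinate. Put $\varrho\coloneqq\rho(\xi-\theta)$ and $\omega(\xi)\coloneqq G(\theta)\one_{\theta\notin\mathcal H_{Q_s}}$. The definition of $Q_s$ shows that $|\omega|\le2^{-s}$. For $j\ge J_{s+1}$ let
\[
\varepsilon_j\coloneqq\widehat A_j(\widehat B_{s+1,j}-\widehat B_{s,j})-\omega\widehat B_{s+1,j},
\]
so that $|\varepsilon_j|\lesssim2^{-s}$ by \eqref{eq:close}.

Suppose first that $2^j\varrho\le1$. Up to errors $O(2^j\varrho+2^{-j/2})$, the multipliers $\widehat A_j$, $\widehat B_{s+1,j}$ and $\widehat B_{s,j}$ at $\xi$ equal $G(\theta)$, $1$ and $\one_{\theta\in\mathcal H_{Q_s}}$, respectively. This follows from \eqref{eq:maj2}, \eqref{eq:Bhat} and \eqref{eq:param}, since $\rho_{Q_s}(\xi)\ge1/(2Q_{s+1})$ when $\theta\notin\mathcal H_{Q_s}$. Hence $|\varepsilon_j(\xi)|\lesssim2^j\varrho+2^{-j/2}$. If instead $2^{j-t_{s+1}}\varrho\ge1$, then $|\varepsilon_j(\xi)|\lesssim(2^{j-t_{s+1}}\varrho)^{-1}$ by \eqref{eq:Bhat}. At most $t_{s+1}$ indices remain.

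Therefore $\sum_j|\varepsilon_j|\lesssim ds$, and $\sum_j|\varepsilon_j|^2\lesssim ds2^{-s}$. We bound the contribution of the $\varepsilon_j$ by a square function. For the remaining part, we apply Lemma~\ref{lem:one} to the function with Fourier transform $\omega\widehat f$. This gives $\|\mathcal E_s'f\|_2\lesssim(ds2^{-s})^{1/2}\|f\|_2$.

\step{Step 4: Proof of \eqref{eq:Mfull}}
By Lemmas~\ref{lem:one} and~\ref{lem:fin}, the operators $\mathcal E_s$ and $\mathcal E_s'$ have norm $O_q(d^2s^{C_q})$ on $\ell^q$ for every $q\in(1,\infty)$. Interpolating with Steps~2 and~3, we find that their $\ell^p$ norms are $O_p(d^22^{-c_ps})$ for some $c_p>0$. None of these constants depends on $D$. For $D$ large we thus have
\begin{equation}\label{eq:errors}
\sum_{s\ge s_0}\big(\|\mathcal E_sf\|_p+\|\mathcal E_s'f\|_p\big)\lesssim_p\|f\|_p.
\end{equation}
The first term on the right of \eqref{eq:split} has norm $O_p((d\log d)^{1/p})\|f\|_p$ by Lemma~\ref{lem:one}. The indices $j<J_{s_0}$ are covered by Lemma~\ref{lem:fin}, because $\log J_{s_0}\lesssim_p\log d$. This proves \eqref{eq:Mfull}.

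\step{Step 5: The upper bound in \eqref{eq:Mtail}}
By interpolation with $L^\infty$ it suffices to take $p=2$. Then $D$ is absolute and $J_{s_0}\le d^C$. Let $Q\coloneqq Q_{s_0}$. Given $\xi$, let $\theta\in\mathcal H_Q$ be nearest to it in every coordinate, and put $\varrho\coloneqq\rho(\xi-\theta)$. We claim that
\begin{equation}\label{eq:sharp}
\sum_{j\ge J_{s_0}}\big|\widehat U_{s_0,j}(\xi)-G(\theta)\widehat B_{Q,2^j}(\xi)\big|\lesssim\log d.
\end{equation}
The terms with $2^j\varrho<1$ are $O(2^j\varrho+2^{-j/2})$ by \eqref{eq:maj2} and \eqref{eq:Bhat}. Over the other indices, the sum of $|\widehat B_{Q,2^j}(\xi)|$ is $O(1)$, so it remains to sum $|\widehat U_{s_0,j}(\xi)|$. If $1\le2^j\varrho\le2^{j/(4d)}$, then \eqref{eq:maj1} gives
\[
|\widehat U_{s_0,j}(\xi)|\le|\Phi_{2^j}(\xi-\theta)|+O(d2^{-j/2}),
\]
and these terms sum to $O(\log d)$ by Lemma~\ref{lem:Phi}. If $2^j\varrho>2^{j/(4d)}$, then $|\widehat U_{s_0,j}(\xi)|\lesssim2^{-j/(8d)}$ by \eqref{eq:Bhat} and \eqref{eq:param}, and these terms sum to $O(1)$. This proves \eqref{eq:sharp}.

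The terms in \eqref{eq:sharp} are at most $2$, so the associated square function has $\ell^2$ norm $O(\sqrt{\log d})\|f\|_2$. The multipliers $G(\theta)\widehat B_{Q,2^j}$ are handled by Lemma~\ref{lem:one}, as in Step~3. With \eqref{eq:split} and \eqref{eq:errors}, we obtain $\mathbf M_2(d;2^{J_{s_0}})\lesssim\sqrt{\log d}$.

\step{Step 6: The lower bound in \eqref{eq:Mtail}}
The polynomial $W(t)\coloneqq\sum_{k\in[d]}(1-t)^k/k$ satisfies
\[
0\le\log(1/t)-W(t)\le(dt)^{-1}\le1\qquad\text{for }1/d\le t\le1.
\]
For a large integer $K$, put $Z\coloneqq d!\,K^d$ and $P(n)\coloneqq ZW(n/K)\in\Z[n]$. Let $f\coloneqq\one_{[-Z,Z]}$ on $\Z$. Given an integer $0\le x\le Z\log(d/2)$, let $y\coloneqq Ke^{-x/Z}\ge2K/d$. Then $|x-P(n)|\le Z$ for all $n\in[y/2,y]$. If $K$ is large, the integer $N\coloneqq\lfloor y\rfloor$ is at least $M$, and $N^{-1}\sum_{n\in[N]}f(x-P(n))\ge1/3$. Hence
\[
\mathbf M_p(d;M)\ge\frac13\Big(\frac{\log(d/2)}3\Big)^{1/p}\gtrsim(\log d)^{1/p},
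\]
which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACK} \textsc{G.I.~Arkhipov, V.N.~Chubarikov, A.A.~Karatsuba.} Trigonometric Sums in Number Theory and Analysis. De Gruyter, Berlin, 2004.

\bibitem{AO} \textsc{G.I.~Arkhipov, K.I.~Oskolkov.} On a special trigonometric series and its applications. Mat. Sb. \textbf{134(176)} (1987), pp.~147--157.

\bibitem{B1} \textsc{J.~Bourgain.} On the maximal ergodic theorem for certain subsets of the integers. Israel J. Math. \textbf{61} (1988), pp.~39--72.

\bibitem{B3} \textsc{J.~Bourgain.} Pointwise ergodic theorems for arithmetic sets. Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{69} (1989), pp.~5--45.

\bibitem{C} \textsc{A.~Calder\'on.} Ergodic theory and translation-invariant operators. Proc. Natl. Acad. Sci. USA \textbf{59} (1968), pp.~349--353.

\bibitem{CZ} \textsc{T.~Cochrane, Z.~Zheng.} On upper bounds of Chalk and Hua for exponential sums. Proc. Amer. Math. Soc. \textbf{129} (2001), pp.~2505--2516.

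\bibitem{DL} \textsc{R.A.~DeVore, G.G.~Lorentz.} Constructive Approximation. Springer, Berlin, 1993.

\bibitem{IW} \textsc{A.D.~Ionescu, S.~Wainger.} $L^p$ boundedness of discrete singular Radon transforms. J. Amer. Math. Soc. \textbf{19} (2006), pp.~357--383.

\bibitem{IK} \textsc{H.~Iwaniec, E.~Kowalski.} Analytic Number Theory. Amer. Math. Soc., Providence, 2004.

\bibitem{KS} \textsc{J.~Kim, H.~Song.} Multi-parameter exponential sums with product Hilbert kernels. Preprint: arXiv:2607.25955.

\bibitem{KMSZ} \textsc{D.~Kosz, M.~Mirek, W.~S{\l}omian, J.~Zhang.} Remarks on the Ionescu--Wainger multiplier theorem. Preprint: arXiv:2606.12663.

\bibitem{Kr} \textsc{B.~Krause.} Discrete analogues in harmonic analysis: a theorem of Stein--Wainger. arXiv:2210.06076.

\bibitem{LMS} \textsc{B.~Langowski, M.~Mirek, T.Z.~Szarek.} Discrete analogues in harmonic analysis: $TT^*$ methods. Preprint: arXiv:2606.07359.

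\bibitem{MSZ} \textsc{M.~Mirek, E.M.~Stein, P.~Zorin-Kranich.} Jump inequalities for translation-invariant operators of Radon type on $\Z^d$. Adv. Math. \textbf{365} (2020), article no.~107065.

\bibitem{MT} \textsc{M.~Mirek, B.~Trojan.} Discrete maximal functions in higher dimensions and applications to ergodic theory. Amer. J. Math. \textbf{138} (2016), pp.~1495--1532.

\bibitem{P1} \textsc{I.~Parissis.} A sharp bound for the Stein--Wainger oscillatory integral. Proc. Amer. Math. Soc. \textbf{136} (2008), pp.~963--972.

\bibitem{P2} \textsc{I.~Parissis.} Logarithmic dimension bounds for the maximal function along a polynomial curve. J. Geom. Anal. \textbf{20} (2010), pp.~771--785.

\bibitem{SW} \textsc{E.M.~Stein, S.~Wainger.} The estimation of an integral arising in multiplier transformations. Studia Math. \textbf{35} (1970), pp.~101--104.

\bibitem{St} \textsc{R.S.~Steiner.} Effective Vinogradov's mean value theorem via efficient boxing. arXiv:1603.02536.

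\bibitem{Ti} \textsc{E.C.~Titchmarsh.} The Theory of the Riemann Zeta-Function. Second edition, Oxford University Press, 1986.

\bibitem{V} \textsc{I.M.~Vinogradov.} The Method of Trigonometrical Sums in the Theory of Numbers. Interscience, New York, 1954.

\end{thebibliography}
\end{document}
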